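# Smooth Vacuum Instantons for Schwarzschild Black-Hole Pairs

Claude

*Autonomous unpublished manuscript*

By enclosing the vacuum in a long cavity whose wall sustains a weak tidal field, we prove that the Einstein equations, without matter or cosmological constant, have real, smooth instantons for the creation of any number of pairs of neutral, nonrotating black holes. The masses and the Schwarzschild geometry near each hole can be prescribed to any accuracy. All the instantons have exactly the same boundary metric as one Ricci-flat ball of arbitrarily small curvature. Relative to that ball, each pair costs an action tending to $4\pi M^2$, which is a point-particle action $8\pi M^2$ less one Bekenstein-Hawking entropy. It also follows that a metric on $S^3$ can have Ricci-flat fillings of arbitrarily many topological types.

## 1. Introduction

Pair creation is one of the few processes in which black-hole entropy can be compared with a count of states. Charged, nonextreme holes are produced by a magnetic field faster than monopoles by a factor $e^{S_{BH}}$ [1,2]. Brown [3] showed that this factor is general, assuming that the required instantons exist. For Schwarzschild holes in pure gravity, existence is the difficulty. A force must balance each hole, and its temperature must equal that of the acceleration horizon, with no charge available for either purpose.

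González-Díaz [4] proposed a neutral instanton made of two regions $r\ge M$ of the Schwarzschild metric joined at $r=M$. He assigned it the action $\pi M^2/3-8\pi M^2-2\pi^2M^2$ and read the last term as a baby-universe entropy. This geometry cannot be a smooth vacuum solution. The area radius would have a minimum at the junction, whereas the field equations give $|\nabla r|^2=1-2M/r=-1$ there. Some external agent is in fact needed, since a complete, asymptotically Euclidean, Ricci-flat four-manifold is flat [5].

The known treatments supply it in several ways. A positive cosmological constant gives a smooth instanton at the Nariai mass [6], and conically singular ones at other masses [7]. Domain walls [8] and cosmic strings [9] add matter. The Euclidean Schwarzschild metric itself describes nucleation in a given heat bath [10]; its symmetric slice joins two separate spaces.

The closest work is that of Ernst [11] and of Astorino and Viganò [12], who removed the struts of accelerating neutral holes by an external gravitational field. The latter authors proposed this as a mechanism for pair creation and left the rate open. To obtain a rate, one must also equalize all the temperatures and find an empty solution with the same boundary data. We do both, and prove the following.

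**Theorem.** *Let $M_1,\dots,M_N>0$ and $\epsilon>0$. There is a smooth metric on $S^3$ which is the boundary metric of $2^N$ compact, smooth, static, axisymmetric, Ricci-flat Riemannian manifolds $X_J$, one for each $J\subset\{1,\dots,N\}$, with these properties.*

*(i) $X_\emptyset$ is a four-ball with $|\mathrm{Riem}|\le\epsilon$. It contains closed geodesics of lengths $\ell_j$ within $\epsilon$ of $8\pi M_j$.*

*(ii) $X_J$ is the connected sum of $|J|$ copies of $S^2\times S^2$, minus a ball. Its horizons are one disc and one sphere for each $j\in J$. That sphere has area $A_j$ within $\epsilon$ of $16\pi M_j^2$. Out to distance $1/\epsilon$ from it, the metric is $\epsilon$-close in $C^2$ to the Euclidean Schwarzschild metric of mass $M_j$.*

*(iii) The difference of actions $I(X_J)-I(X_\emptyset)$ is within $\epsilon$ of each of*
$$\sum_{j\in J}\left(M_j\ell_j-\tfrac14A_j\right)\qquad\text{and}\qquad 4\pi\sum_{j\in J}M_j^2 .$$

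To our knowledge these are the first smooth instantons for neutral pair creation in four-dimensional vacuum gravity with $\Lambda=0$ that come with a matched background. For comparison, the explicit fillings of a squashed three-sphere have two topologies [13]. The complete instantons of Li and Sun [14] have arbitrarily large second Betti number, but their ends are $S^1\times S^2$.

We build the background in Section 2, solve the matching problem in Section 3, and evaluate the action in Section 4. Units are such that $\hbar=c=G=1$.

## 2. The Vacuum Background

In this Section we recall when a static, axisymmetric metric is smooth, and then construct the cavity and its empty filling. The Weyl metric
$$ds^2=e^{2U}d\tau^2+e^{-2U}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right] \tag{2.1}$$
is Ricci-flat when
$$\Delta U=0,\qquad d\gamma=Q[U]\equiv\rho(U_\rho^2-U_z^2)\,d\rho+2\rho U_\rho U_z\,dz . \tag{2.2}$$
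Here $\Delta$ is the Laplacian of an auxiliary $\mathbb R^3$ with cylindrical coordinates $(\rho,\phi,z)$, and its vanishing makes $Q[U]$ closed. The periods of $\phi$ and $\tau$ are $2\pi$ and $\beta$. One has
$$Q[U]=Q[U-\ln\rho]+d(2U-\ln\rho), \tag{2.3}$$
so replacing $U$ by $\ln\rho-U$ just exchanges the roles of $\tau$ and $\phi$.

On a *free segment* of the axis, $U$ is smooth and $\gamma$ is constant. The metric is regular there if $\gamma=0$. On a *rod*, $U-\ln\rho$ is smooth and the surface gravity $\kappa=\lim_{\rho\to0}e^{2U-\gamma}/\rho$ is constant. The metric is regular there if $\beta=2\pi/\kappa$. The rod is then a horizon, whose area is $\beta$ times its length.

We also need the standard condition at the end of a rod (compare [15]). Put the end at the origin with the rod below it, the other case following by reflection. Then $U=\frac12\ln(R+z)+u$, where $R^2=\rho^2+z^2$ and $u$ is smooth and harmonic. With $x_1^2=R+z$ and $x_2^2=R-z$, the metric becomes
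$$ds^2=e^{2u}x_1^2d\tau^2+e^{-2u}x_2^2d\phi^2+e^{2\sigma-2u}(dx_1^2+dx_2^2), \tag{2.4}$$
$$d\sigma=Q[u]+\frac{x_2^2u_\rho}{\rho}\,d(x_1^2)-u_z\,d(x_2^2).$$
Thus $u$ and $\sigma$ are smooth in $(x_1^2,x_2^2)$. On $x_2=0$, $\sigma$ equals the value $\gamma_f$ of $\gamma$ on the free segment. On $x_1=0$ we have $d\sigma=2du$. Hence
$$\kappa=e^{2u(0)-\gamma_f}. \tag{2.5}$$
If $\gamma_f=0$ and $\beta=2\pi/\kappa$, then (2.4) is smooth on $\mathbb R^4$ near the origin.

We now choose the cavity. Let $L$ be large, and set
$$\lambda=L^{1/4},\qquad \delta=\lambda/L=L^{-3/4},\qquad \mu=e^{-2\lambda}.$$
Positive constants $C,c$, and those implied by $O(\cdot)$, are independent of $L$.

Let $D\subset\mathbb R^3$ be a smooth convex solid of revolution which coincides with the cylinder $\rho\le1$ for $|z|\le L$. It is closed by two caps of fixed shape, spherical near their poles. Its generating curve $(\rho(s),z(s))$ is parametrized by arclength from the lower pole, so $z'>0$ except at the poles.

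Fix $0<\xi_1<\dots<\xi_N<1$ and put $z_j=\xi_jL$. Choose three smooth functions:

- $\Phi_0$ is nondecreasing, equals $0$ for $z\le1$, and equals $1$ for $z\ge2$.
- $\Phi_1\le0$ has compact support in $(0,1)$ and equals $-1-(\xi-\xi_j)^2$ near each $\xi_j$.
- $\Phi_2$ has compact support in $(0,1)$ and equals $\ln M_j$ near each $\xi_j$.

The potential on the cylindrical wall will be
$$F(z)=\delta\,\Phi_0(z)+\lambda\,\Phi_1(z/L)+\Phi_2(z/L),\qquad q\equiv F'. \tag{2.6}$$
Then $F\le C$, the support of $q$ lies in $[1,L-1]$, and $q$ and each of its derivatives are $O(\delta)$. Moreover,
$$q=\delta\Phi_0'\quad(z\le cL),\qquad q=-\frac{2\lambda}{L^2}(z-z_j)\quad(|z-z_j|\le cL). \tag{2.7}$$

All our estimates come from one barrier. Fix $\alpha\in(0,1)$, and let $|u|_{k,\alpha}$ denote the Hölder norm over the part of $D$, or of $\partial D$, within unit height of $z$. If $v(z)>0$ and $|v'|,|v''|\le v$, then
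$$\Delta[(2-\rho^2)v]\le-2v .$$
The maximum principle and local Schauder estimates [16] therefore give
$$|\Delta u|_{0,\alpha}+\big|u|_{\partial D}\big|_{2,\alpha}\le v\quad\Longrightarrow\quad|u|_{2,\alpha}\le Cv, \tag{2.8}$$
and likewise for higher norms. The estimate (2.8) survives a small $C^\alpha$ change in the first- and second-order coefficients of $\Delta$. We shall take $v$ proportional to $1$, $\cosh(z-t)$, or
$$w(z)=\delta+\operatorname{sech}z .$$

Let $G(x,t)\le1/|x-te_z|$ be the Dirichlet Green function with its pole on the axis, $|t|\le L-1$. The barrier with $v=\operatorname{sech}(z-t)$ shows that $G$ and its derivatives are $O(e^{-|z-t|})$ at distance at least $1/4$ from the pole.

Let $h$ be harmonic in $D$ with boundary values $q(z)$, and put $f=\frac12G(\cdot,0)+h$. The function $\tilde f=f-1/(2R)$ is harmonic and smooth up to the boundary. On the disc $z=0$, solve $(\partial_\rho^2+\rho^{-1}\partial_\rho)H=-\tilde f_z$ with $H=0$ at $\rho=1$. Extend $H$ along vertical segments by $H_z=\tilde f$. Since $D$ is convex, this defines a smooth harmonic function on all of $D$. The background potential is
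$$U_0=\tfrac12\ln(R+z)+H,\qquad \partial_zU_0=f . \tag{2.9}$$
It equals $F$ on the cylindrical wall and has the single rod $z\le0$.

Choose $\gamma_0=0$ on the free segment. From now on put $\kappa=e^{2H(0)}$ and $\beta=2\pi/\kappa$. By (2.5) we obtain a smooth Ricci-flat ball $X_\emptyset$. Since $H$ and its derivatives are bounded for $|z|\le2$, we have $c\le\kappa\le C$.

Let $B$ be the ball $R\le1/2$. Write $U_0^\flat$ for $U_0$ when $z\ge0$, and for $U_0-\ln\rho$ when $z\le0$. Laplace's equation gives
$$\rho\,\partial_\rho U_0^\flat=-\int_0^\rho t\,f_z(t,z)\,dt\qquad(z\ne0).$$
Together with the bounds on $G$, $h$ and $H$, this yields
$$|\nabla U_0^\flat|_{k,\alpha}\le C_k\,w\qquad\text{outside }B. \tag{2.10}$$

The curvature of $X_\emptyset$ is therefore bounded independently of $L$. For $z\ge1$ this follows from (2.10), from $U_0\le C$, and from integrating (2.2) outward from the axis. For $z\le-1$ one first exchanges $\tau$ and $\phi$, using $F=0$ there. For $|z|\le2$ one uses (2.4).

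Finally, subtract the linear function in (2.7) from $h$ and apply the barrier with $v=Ce^{-cL}\cosh(z-z_j)$. For $|z-z_j|\le3$ we find
$$f=-\frac{2\lambda}{L^2}(z-z_j)+O(e^{-cL}),\qquad U_0=-\lambda+\ln M_j+O(\delta), \tag{2.11}$$
and the first relation may be differentiated. The lapse $e^{U_0}$ thus has a critical point on the axis near $z_j$. The $\tau$-orbit through that point is a closed geodesic, of length $\beta\sqrt\mu\,M_j(1+O(\delta))$.

At the end of the construction, all lengths are to be multiplied by
$$4\kappa/\sqrt\mu . \tag{2.12}$$
The curvature then becomes $O(\mu)$ and $\ell_j=8\pi M_j+O(\delta)$. This proves (i).

## 3. The Black-Hole Pair Instantons

In this Section we insert the holes $j\in J$ without changing the boundary metric. As in the static extension problem [17], the wall becomes a free boundary in Weyl coordinates.

The boundary metric fixes $\rho=|\partial_\tau||\partial_\phi|$ and $U$, so a point of the wall can move only vertically. Call its displacement $\eta$. The other unknowns are the new end $a$ of the long rod, and the positions $b_j$ and half-lengths $m_j$ of the new rods.

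Let $\mathcal K$ be the closed convex set of such data for which $\eta\in C^{2,\alpha}(\partial D)$ is axisymmetric, vanishes at $z=0$, and
$$\|\nabla\eta\|_{C^{1,\alpha}}\le\nu\equiv\mu L^{-3/2},\qquad |a|\le\mu L^{-1/2},$$
$$|b_j-z_j|\le1,\qquad \frac12\le\frac{4\kappa m_j}{\mu M_j^2}\le2 . \tag{3.1}$$
We shall define a map of $\mathcal K$ into itself whose fixed points are the instantons.

**The potential.** Extend $\eta$ harmonically to $D$. Multiply the extension by a fixed radial cutoff which is $0$ on $B$ and $1$ for $R\ge3/4$, and call the result $\tilde\eta$. For each height $t$, apply (2.8) to the extension minus the value of $\eta$ at that height, with $v=C\nu\cosh(z-t)$. This gives $\|\nabla\tilde\eta\|_{C^{1,\alpha}}\le C\nu$.

The map $\Psi(x)=x+\tilde\eta(x)e_z$ is then a diffeomorphism onto a domain $D'$. It preserves $\rho$, is the identity on $B$, and moves points by $O(L\nu)$.

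Let $\Delta'$ be the Laplacian of $D'$ pulled back to $D$. The coefficients of $\Delta'-\Delta$ are $O(\nu)$ in $C^\alpha$ and vanish on $B$. Both operators annihilate $\ln\rho$ off the axis. By (2.10), therefore, $(\Delta'-\Delta)U_0$ extends to a Hölder function on $D$ of local norm at most $C\nu w$. By (2.8), the solution of
$$\Delta'V=-(\Delta'-\Delta)U_0,\qquad V|_{\partial D}=0$$
obeys $|V|_{2,\alpha}\le C\nu w$.

Let $G'$ be the Green function of $D'$, which satisfies the same bounds as $G$ in $C^{2,\alpha}$. With $y_j=b_j+\tilde\eta(0,b_j)$, set
$$U=(U_0+V)\circ\Psi^{-1}-\frac12\int_0^aG'(\cdot,t)\,dt-\frac12\sum_{j\in J}\int_{y_j-m_j}^{y_j+m_j}G'(\cdot,t)\,dt . \tag{3.2}$$
This potential is harmonic off the rods $z\le a$ and $|z-y_j|\le m_j$. On those rods it has the singularities described in Section 2. On $\partial D$ it satisfies $U\circ\Psi=U_0$.

The change of gradient on the wall is
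$$W\equiv(\nabla U)\circ\Psi-\nabla U_0=aP+Y,\qquad P=-\frac12\int_0^1(\nabla G')(\Psi(\cdot),ta)\,dt .$$
Since the contributions of $\ln\rho$ cancel, the preceding bounds give
$$|P|_{1,\alpha}\le Ce^{-|z|},\qquad |Y|_{1,\alpha}\le C\Big(\nu w+\mu\sum_je^{-|z-z_j|}\Big). \tag{3.3}$$

The radial component $P_\rho$ is positive on the cylinder. Compare $G'$ with the Green function of the fixed cylinder $\rho<1$, $|z|<4$. Hopf's lemma then gives $P_\rho\ge c$ for $1\le z\le2$. By (2.7) and (3.3),
$$\int qP_\rho\,dz\ge c\delta . \tag{3.4}$$
This is the purpose of the small step $\Phi_0$ in (2.6).

**Matching the boundary metric.** Two components of the boundary metric already agree. The third agrees if
$$e^{2\gamma\circ\Psi}\left[\rho'^2+(z'+\eta')^2\right]=e^{2\gamma_0}. \tag{3.5}$$
Along the generating curve, define $\chi$ by $\chi\,ds=\Psi^*Q[U]-Q[U_0]$.

On the cylinder, both potentials have the same tangential derivative $q$ with respect to $s$. Hence (2.2) gives exactly
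$$\chi=2qW_\rho . \tag{3.6}$$

On the caps, $\chi=\rho\,\Xi$, where
$$\Xi=\left[(U_\rho^2-U_z^2)\rho'+2U_\rho U_z(z'+\eta')\right]-\left[(U_{0\rho}^2-U_{0z}^2)\rho'+2U_{0\rho}U_{0z}z'\right]$$
and the derivatives of $U$ are evaluated at the displaced point. On the lower cap we subtract $\ln\rho$ from both potentials in this formula, which (2.3) permits.

On either cap, $\nabla U_0^\flat=O(\delta)$ and $W=O(\nu)$ in $C^{1,\alpha}$. Therefore $\|\Xi\|_{C^{1,\alpha}}\le C\delta\nu$. When the curve is continued through a pole, $\Xi$ is an even function of the signed distance from that pole.

Write $\chi=2aqP_\rho+\chi_1$. Then $\chi_1=2qY_\rho$ on the cylinder and $\chi_1=\rho\,\Xi$ on the caps. Near $z_j$, (2.7) bounds $q$ by $C\lambda L^{-2}(1+|z-z_j|)$. Using (3.3) we obtain
$$\int|\chi_1|\,ds+\|\chi_1\|_{C^{1,\alpha}}\le C\left(\nu\delta+\nu\delta^2L+\frac{\mu\lambda}{L^2}\right)\le C\mu L^{-7/4}. \tag{3.7}$$

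Now define
$$\hat a=-\frac{\int\chi_1\,ds}{2\int qP_\rho\,dz},\qquad \omega(s)=-\int_0^s(2\hat aqP_\rho+\chi_1)\,ds . \tag{3.8}$$
The function $\omega$ vanishes at both poles. By (3.4) and (3.7),
$$|\hat a|\le C\mu L^{-1},\qquad\|\omega\|_{C^{2,\alpha}}\le C\mu L^{-7/4}.$$
The new displacement $\hat\eta$ is defined by
$$\hat\eta'=\sqrt{z'^2+e^{2\omega}-1}-z',\qquad\hat\eta|_{z=0}=0 . \tag{3.9}$$

Away from the poles $z'\ge c$, so $\hat\eta'$ obeys the same bound as $\omega$. At a pole $z'$ vanishes, and we must check that no derivatives are lost. Let $s$ now be the signed distance from that pole. There $\omega'=s\,\Xi_1$, with $\Xi_1$ even and $O(\delta\nu)$ in $C^{1,\alpha}$. Thus
$$\omega=s^2\Omega,\qquad \Omega(s)=\int_0^1t\,\Xi_1(ts)\,dt,\qquad s\Omega'=\Xi_1-2\Omega .$$
Both $\Omega$ and $s\Omega'$ are consequently $O(\delta\nu)$ in $C^{1,\alpha}$.

Since the cap is spherical near its pole, (3.9) takes the form $\hat\eta'=s\,T(s,\Omega)$. Here $T$ is smooth, even in $s$, and $T(s,0)=0$. It follows that
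$$\hat\eta''=T+sT_s+T_\Omega\,s\Omega'$$
is $O(\delta\nu)$ in $C^{1,\alpha}$. An even $C^{3,\alpha}$ function of $s$ defines a radial $C^{3,\alpha}$ function on the cap. Altogether,
$$\|\nabla\hat\eta\|_{C^{2,\alpha}(\partial D)}\le C\mu L^{-7/4}. \tag{3.10}$$
This improves on (3.1) by a factor $CL^{-1/4}$ and by one derivative.

**Forces and temperatures.** Near the $j$-th new rod write
$$U=\frac12\ln\frac{R_++z-y_j-m_j}{R_-+z-y_j+m_j}+E_j , \tag{3.11}$$
where $R_\pm$ are the distances to its upper and lower ends. The first term is the Schwarzschild potential. The remainder $E_j$ is harmonic in a ball of radius $1/2$ about the centre of the rod. By (3.2), $E_j\circ\Psi=U_0+O(\mu)$ there in $C^2$.

Put $e_j^\pm=E_j(0,y_j\pm m_j)$. The regular part $u$ of Section 2 takes the values $e_j^\pm-\frac12\ln4m_j$ at the two ends. We therefore define
$$\hat b_j=b_j+\frac{L^2}{2\lambda}\,\frac{e_j^+-e_j^-}{2m_j},\qquad \hat m_j=\frac{\exp(e_j^++e_j^-)}{4\kappa}. \tag{3.12}$$
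The difference quotient in (3.12) equals $f(0,b_j)+O(\mu)$. Hence (2.11) gives
$$\hat b_j=z_j+O(\mu L^2),\qquad \hat m_j=\frac{\mu M_j^2}{4\kappa}\,(1+O(\delta)). \tag{3.13}$$

**The fixed point.** For large $L$, the bounds on $\hat a$, $\hat\eta$, $\hat b_j$ and $\hat m_j$ show that
$$(\eta,a,b_j,m_j)\longmapsto(\hat\eta,\hat a,\hat b_j,\hat m_j)$$
maps $\mathcal K$ into itself.

This map is continuous. Indeed, $V$ and the regular part of $G'$, pulled back to $D$, solve Dirichlet problems whose coefficients and data depend continuously on the unknowns, in $C^\alpha$ and $C^{2,\alpha}$ respectively. The remaining operations are continuous in the norms used above. By (3.10), the image is relatively compact.

Schauder's theorem [16] states that a continuous self-map of a closed convex subset of a Banach space, with relatively compact image, has a fixed point. Take such a point.

It is smooth. If $\eta\in C^{k,\alpha}$ with $k\ge2$, boundary regularity for $U$ puts $W$ and $\Xi$ in $C^{k-1,\alpha}$. The argument leading to (3.10) then puts $\eta=\hat\eta$ in $C^{k+1,\alpha}$.

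Integrate (2.2), with $\gamma=0$ on the uppermost free segment. Because $\hat a=a$, we have $\omega'=-\chi$. Thus $\gamma\circ\Psi-\gamma_0+\omega$ is constant along the wall, and it is zero at the upper pole. Equation (3.9) says that $\rho'^2+(z'+\eta')^2=e^{2\omega}$. Hence (3.5) holds, and the two boundary metrics are identical.

Next, (3.12) says that $e^{2u}=\kappa$ at both ends of each new rod. Apply (2.5) successively down the axis. Every new rod has surface gravity $\kappa$, and $\gamma=0$ on every free segment.

There remains the long rod. At the lower pole $\omega=0$, so $U$, $\rho$ and $\gamma$ match their background values in the limit along the wall. Its surface gravity is therefore also $\kappa$. With the common period $\beta$, the metric is smooth everywhere. This is $X_J$.

Along the axis, the $\tau$-circle and the $\phi$-circle collapse alternately. Closing the boundary with a standard ball gives a torus manifold with $2|J|+2$ alternating edges. This is the connected sum of $|J|$ copies of $S^2\times S^2$ [18]. The long rod is a disc, which is the acceleration horizon, and the new rods are spheres of area $2\beta m_j$. After the rescaling (2.12), equation (3.13) gives
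$$A_j=16\pi M_j^2+O(\delta). \tag{3.14}$$

To find the geometry near a sphere, centre the coordinates on its rod and divide them by $m_j$. Then $E_j-e_j^+$ tends to zero, with all derivatives, on bounded sets. By (3.11) and (2.4), the metric converges smoothly on compact sets to the Euclidean Schwarzschild metric. Its mass is $M_j$ by (3.14). This proves (ii).

The reflection $\tau\to-\tau$ fixes a totally geodesic slice, the double of $D'$ across its horizons. For $X_\emptyset$ this slice is a three-ball. For $X_J$ it is a three-ball with $|J|$ Einstein-Rosen handles, and it provides time-symmetric vacuum initial data. The continuation $\tau=it$ has two static wedges, on opposite sides of the acceleration horizon. Each contains one member of every pair.

## 4. On the Action and the Entropy Factor

We now compare the actions, working at first in the units that precede (2.12). The bulk term vanishes, so [19]
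$$I=-\frac1{8\pi}\oint K\,dv ,$$
where $K$ is the outward mean curvature and $dv$ is the boundary volume element. Any subtraction that depends only on the boundary metric cancels in the comparison.

Let $dl$, $n$ and $\theta$ be the Euclidean arclength, outward normal and tangent angle of the generating curve. For the metric (2.1),
$$K\,dv=\left[dz+\rho\,d\theta+\rho\,\partial_n(\gamma-U)\,dl\right]d\tau\,d\phi .$$
By Gauss's theorem, $\int\rho\,\partial_nU\,dl$ is the total length of the rods. This length is $A/\beta$, where $A$ is the total horizon area. We thus have the exact formula
$$I=\frac A4-\frac\beta4\int\left(dz+\rho\,d\theta+\rho\,\partial_n\gamma\,dl\right). \tag{4.1}$$

We show that the integral in (4.1) differs between $X_J$ and $X_\emptyset$ by $O(\mu L^{-1/2})$.

The first term changes by the difference of $\eta$ between the poles, which is $O(L\nu)$. The second equals $-\int\theta\,d\rho$, and changes by $O(\nu)$. For the third, (2.2) gives
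$$\rho\,\partial_n\gamma\,dl=\rho^2\left[(U_\rho^2-U_z^2)\,dz-2U_\rho U_z\,d\rho\right].$$
On the wall, $\rho|\nabla U_0|\le C$ everywhere, and $\rho|\nabla U_0|\le C\delta$ for $z\ge cL$. By (3.1) and (3.3), the third term therefore changes by at most
$$C\int\left(\rho|\nabla U_0|\,|W|+|W|^2+\nu\right)ds\le C\left(|a|+L\nu+\delta\mu+\mu^2\right)\le C\mu L^{-1/2}.$$

The area of the acceleration horizon changes by $\beta$ times the change in length of the long rod. This is also $O(|a|+L\nu)=O(\mu L^{-1/2})$.

The rescaling (2.12) multiplies areas and actions by $16\kappa^2/\mu$. Using (3.14), we arrive at
$$I(X_J)-I(X_\emptyset)=\frac14\sum_{j\in J}A_j+O(L^{-1/2})=4\pi\sum_{j\in J}M_j^2+O(L^{-1/2}). \tag{4.2}$$
Since $\ell_j=8\pi M_j+O(\delta)$, this proves (iii). Taking $L$ large enough for all $2^N$ subsets completes the proof of the Theorem.

The entropy can be separated out without approximation. The part of $K$ given by the normal derivative of the logarithm of the lapse contributes $-A/4$ to $I$. The remainder is $\beta\mathcal E$, where $\mathcal E$ is the unsubtracted Brown-York Hamiltonian of the wall [19]. Thus $I=\beta\mathcal E-A/4$, as in [2,3], and our estimates give
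$$\beta(\mathcal E_J-\mathcal E_\emptyset)=\sum_{j\in J}M_j\ell_j+O(L^{-1/2}).$$
The sum is the action of point particles of masses $M_j$ on the closed geodesics of the background. The semiclassical weight is therefore
$$e^{-[I(X_J)-I(X_\emptyset)]}=e^{O(L^{-1/2})}\prod_{j\in J}e^{-M_j\ell_j}\,e^{A_j/4}. \tag{4.3}$$

Each pair is enhanced over a pair of structureless particles by one factor $e^{S_{BH}}$, because its two members share a single horizon. The second factor $e^{S_{BH}}$ and the baby-universe factor $e^{2\pi^2M^2}$ of [4] do not occur. The exponent $4\pi M^2$ agrees with that for nucleation in hot flat space [10]. This is natural: the acceleration temperature, blueshifted to the position of the hole, is $1/\ell_j$, which tends to $1/(8\pi M_j)$.

## 5. Summary and Conclusions

We have constructed real, smooth vacuum instantons for any number of neutral, nonrotating black-hole pairs, with masses prescribed to any accuracy. The wall sets up a potential well in which the local acceleration temperature reaches the Hawking temperature. The tidal field balances each hole, and a small displacement of the wall and of the acceleration horizon restores the boundary metric exactly.

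One boundary serves for every subset of the pairs, so their actions can be compared directly. They are asymptotically additive, and equal to $4\pi M^2$ per pair. The same boundary has Ricci-flat fillings of at least $N+1$ topological types, with $N$ arbitrary.

These statements concern classical solutions and their actions. The wall is specially chosen and supports a large redshift, although the background curvature is small. Reading (4.3) as a rate involves the usual semiclassical assumptions. We have not calculated the fluctuation determinant or the number of negative modes, and we do not claim that these fillings dominate all others.
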